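\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}
\newtheorem{remark}[example]{Remark}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mon}{{\mathsf m}}

\begin{document}
\title[Clustering of rectangular Macdonald polynomials]{A short proof of the clustering property of rectangular Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $q^{m-1}t^{N-k+1}=1$ and $k$ of the $N$ variables are left free while the others form a geometric progression of ratio $t$, the Macdonald polynomial $P_{m^k}$ splits into linear factors. This clustering property was conjectured by Baratta and Forrester and proved by Dunkl and Luque. We give a short proof, under the same hypotheses, which uses only the orthogonality and the branching rule of the ordinary symmetric Macdonald polynomials. The factorization is obtained for generic $q$ and $t$ on a virtual alphabet, and the parameters are specialized in the last step.
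\end{abstract}

\maketitle

\section{Introduction}

Many model wave functions for the fractional quantum Hall effect are Jack polynomials with a negative rational parameter. Bernevig and Haldane \cite{BH1,BH2} studied them through their clustering properties, which describe how the polynomial factors when several particles are brought to one point. Baratta and Forrester \cite{BF} conjectured an analogue for Macdonald polynomials, in which the cluster is spread into a geometric progression. For the partition $m^k$, with $k$ parts equal to $m$, the formula is
\begin{equation}\label{cluster}
P_{m^k}(x_1,\dots,x_k,yt^{N-k-1},\dots,yt,y)=\prod_{i=1}^k\prod_{j=0}^{m-1}\left(x_i-yt^{N-k}q^j\right).
\end{equation}
Here $N\geq 2k$ and $q^{m-1}t^{N-k+1}=1$, and this relation must be primitive:
\[
q^{(m-1)/d}\,t^{(N-k+1)/d}\neq1\quad\text{for every common divisor $d>1$ of $m-1$ and $N-k+1$.}
\]
Formula \eqref{cluster} is the main theorem of Dunkl and Luque \cite[Section 7.1]{DL}. Their proof shows that $P_{m^k}$ coincides with a shifted Macdonald polynomial at these parameters. It relies on Okounkov's binomial formula, on Lassalle's evaluation of the rectangular $(q,t)$-binomial coefficients, and on principal specializations computed from nonsymmetric polynomials.

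A second route is known. For $m\geq2$, the zeros on the right of \eqref{cluster} are predicted by the wheel theorem of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Baratta and Forrester pointed out these zeros \cite[Section 4.3]{BF}, and Colmenarejo, Dunkl and Luque derived factorizations from the wheel theorem \cite[Section 6]{CDL}. The work then lies in that theorem. The proof of its vanishing part starts from the generating function of the one-row polynomials. It reaches the other partitions by inductions on the shape and on the number of variables, using Lassalle's formulas for two $q$-difference operators and the stability of two spaces of polynomials under these operators. In type $BC$, Kasatani \cite{Ka} argues instead from the evaluation symmetry and the orders of vanishing of principal specializations.

The aim of this paper is to prove \eqref{cluster} directly. We keep the starting point of \cite[Section 3]{FJMM}, namely that the one-row generating function becomes a polynomial on a wheel. The observation which shortens the proof is that this still holds for independent $q$ and $t$, provided the cluster is replaced by a suitable virtual alphabet. With generic parameters, the passage from one row to a rectangle takes a few lines (Lemma \ref{vanish}). That lemma is a form of the vanishing of super Macdonald polynomials outside a fat hook, due to Sergeev and Veselov \cite[Theorem 5.6]{SV}; we include a proof. No difference operator, shifted or nonsymmetric polynomial, binomial formula, evaluation formula or integrality theorem appears in the argument.

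Section \ref{background} states the facts we take from Macdonald's book, which are the only results quoted. Section \ref{generic} proves the factorization for generic parameters. In Section \ref{special} we specialize the parameters to obtain \eqref{cluster} and its Jack limit.

\section{Macdonald polynomials}\label{background}

\subsection{Alphabets}
Let $q,t$ be indeterminates and $\F=\Q(q,t)$. The algebra of symmetric functions is $\Lambda=\F[p_1,p_2,\dots]$, where the $p_r$ are the power sums. We write $\mon_\lambda$ for the monomial symmetric functions.

As in \cite{Las}, an \emph{alphabet} $\A$ is an $\F$-algebra morphism $f\mapsto f(\A)$ from $\Lambda$ to a commutative $\F$-algebra. It is defined by choosing the values $p_r(\A)$ freely. Adjoining a letter $x$ gives the alphabet $x+\A$, with
\[
p_r(x+\A)=x^r+p_r(\A).
\]
In particular $f(x_1+\dots+x_N)$ is the usual symmetric polynomial $f(x_1,\dots,x_N)$.

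\subsection{Orthogonality}
Define $g_r\in\Lambda$ by
\begin{equation}\label{defg}
\sum_{r\geq0}g_ru^r=\exp\left(\sum_{r\geq1}\frac{1-t^r}{1-q^r}\,\frac{p_ru^r}{r}\right),
\end{equation}
and put $g_\mu=g_{\mu_1}g_{\mu_2}\cdots$. For Macdonald's $(q,t)$-scalar product, the bases $(g_\mu)$ and $(\mon_\mu)$ are dual \cite[VI, Section 2]{Mac}. Thus every $f\in\Lambda$ has the expansion
\begin{equation}\label{dual}
f=\sum_\mu\langle f,\mon_\mu\rangle\,g_\mu .
\end{equation}
The Macdonald polynomials are defined by the conditions \cite[VI, (4.7)]{Mac}
\begin{equation}\label{defP}
P_\lambda\in\mon_\lambda+\sum_{\mu<\lambda}\F\,\mon_\mu,\qquad
\langle P_\lambda,P_\mu\rangle=0\ \text{ for }\lambda\neq\mu,
\end{equation}
where $<$ is the dominance order on partitions of the same size.

\subsection{The branching rule}
For every alphabet $\A$,
\begin{equation}\label{branch}
P_\lambda(x+\A)=\sum_{\mu:\ \lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots}\psi_{\lambda/\mu}\,x^{|\lambda|-|\mu|}P_\mu(\A);
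\end{equation}
see \cite[VI, (6.24), $(7.9')$ and $(7.14')$]{Mac}. The coefficients are
\begin{equation}\label{psi}
\psi_{\lambda/\mu}=\prod_c\frac{b_\mu(c)}{b_\lambda(c)},\qquad
b_\nu(c)=\frac{1-q^{a_\nu(c)}t^{l_\nu(c)+1}}{1-q^{a_\nu(c)+1}t^{l_\nu(c)}}.
\end{equation}
The product runs over the cells $c$ of $\mu$ whose row meets $\lambda/\mu$ and whose column does not. For $c=(i,j)$, the numbers $a_\nu(c)=\nu_i-j$ and $l_\nu(c)=\nu'_j-i$ are its arm and leg lengths in $\nu$.

\section{Rectangular Macdonald polynomials for generic parameters}\label{generic}

\subsection{A vanishing lemma}

\begin{lemma}\label{vanish}
Let $m\geq1$, and let $\A$ be an alphabet such that $g_r(\A)=0$ for all $r\geq m$. If $s\geq0$ and $\lambda_{s+1}\geq m$, then
\[
P_\lambda(x_1+\dots+x_s+\A)=0.
\]
\end{lemma}

\begin{proof}
Let $s=0$. By \eqref{dual}, $P_\lambda(\A)=\sum_\mu\langle P_\lambda,\mon_\mu\rangle\,g_\mu(\A)$. If $\mu_1\geq m$, then $g_\mu(\A)=0$. If $\mu_1<m$, then by \eqref{defP} the function $\mon_\mu$ is a combination of polynomials $P_\nu$ with $\nu_1\leq\mu_1<\lambda_1$, so $\langle P_\lambda,\mon_\mu\rangle=0$. Hence every term vanishes.

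For $s\geq1$, remove the letter $x_s$ by \eqref{branch}. Each partition $\mu$ in the sum has $\mu_s\geq\lambda_{s+1}\geq m$, so $P_\mu(x_1+\dots+x_{s-1}+\A)=0$ by induction.
\end{proof}

\subsection{Factorization on a virtual alphabet}

\begin{proposition}\label{factor}
Let $m,k\geq1$, let $w$ be an indeterminate, and define the alphabet $\Y$ by
\[
p_r(\Y)=\frac{(tq^{m-1})^r-1}{1-t^r}\,w^r\qquad(r\geq1).
\]
Then
\begin{equation}\label{genericformula}
P_{m^k}(x_1+\dots+x_k+\Y)=\prod_{i=1}^k\prod_{j=0}^{m-1}(x_i-wq^j).
\end{equation}
\end{proposition}

\begin{proof}
Let $F\in\F[x_1,\dots,x_k,w]$ be the left-hand side. It is homogeneous of degree $mk$ and symmetric in the $x_i$. Setting $w=0$ and using \eqref{defP}, we see that the coefficient of $(x_1\cdots x_k)^m$ in $F$ is $1$.

Fix $j$ with $0\leq j\leq m-1$, and put $\A=wq^j+\Y$. We have
\[
\frac{1-t}{1-q}\left(q^j+\frac{tq^{m-1}-1}{1-t}\right)
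=-\sum_{h=0}^{j-1}q^h-\sum_{h=j}^{m-2}tq^h .
\]
Replace $(q,t)$ by $(q^r,t^r)$ in this identity and substitute in \eqref{defg}. This gives
\[
\sum_{r\geq0}g_r(\A)u^r=\prod_{h=0}^{j-1}(1-q^hwu)\prod_{h=j}^{m-2}(1-tq^hwu),
\]
a polynomial of degree $m-1$ in $u$. By Lemma \ref{vanish} with $s=k-1$, the polynomial $F$ vanishes at $x_k=wq^j$.

By symmetry, $F$ is divisible by each of the $mk$ pairwise nonproportional linear forms $x_i-wq^j$, and hence by their product. The product has the same degree as $F$ and the same coefficient of $(x_1\cdots x_k)^m$, so it equals $F$.
\end{proof}

\section{Proof of the clustering formula}\label{special}

\subsection{Clustering of $P_{m^k}$}
Let $K$ be a field of characteristic zero, and let $q_0,t_0\in K$ be nonzero. Denote by $\OO\subset\F$ the ring of fractions which can be written with a denominator that does not vanish at $(q_0,t_0)$. It contains $\Q$, and evaluation at $(q_0,t_0)$ is a ring morphism $\OO\to K$. A symmetric function is \emph{regular} at $(q_0,t_0)$ if its coefficients on the monomial basis lie in $\OO$. It is then specialized by evaluating these coefficients.

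\begin{theorem}\label{main}
Let $m,k\geq1$ and $N\geq2k$. Suppose that $q_0$ and $t_0$ are not both roots of unity, that $q_0^{m-1}t_0^{N-k+1}=1$, and that $q_0^{(m-1)/d}t_0^{(N-k+1)/d}\neq1$ for every common divisor $d>1$ of $m-1$ and $N-k+1$. Then $P_{m^k}$ is regular at $(q_0,t_0)$, and at these parameters
\[
P_{m^k}(x_1,\dots,x_k,yt_0^{N-k-1},\dots,yt_0,y)=\prod_{i=1}^k\prod_{j=0}^{m-1}\left(x_i-yt_0^{N-k}q_0^j\right)
\]
in $K[x_1,\dots,x_k,y]$.
\end{theorem}

\begin{proof}
Put $n=N-k\geq k$. The group $L=\{(e,f)\in\Z^2:q_0^et_0^f=1\}$ is cyclic, since otherwise it would have finite index in $\Z^2$ and both parameters would be roots of unity. By hypothesis, $(m-1,n+1)$ lies in $L$ and is not $d$ times an element of $L$ for any $d>1$. So it generates $L$, and we draw two consequences:
\begin{enumerate}
\item[(a)] $q_0^et_0^f\neq1$ whenever $0\leq f\leq k$ and $(e,f)\neq(0,0)$, because $k<n+1$;
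\item[(b)] $t_0^r\neq1$ for $1\leq r\leq mk$, because $(0,r)\notin L$ if $m\geq2$, while (a) applies if $m=1$.
\end{enumerate}

Iterating \eqref{branch} expresses each monomial coefficient of $P_{m^k}$ as a sum of products of coefficients $\psi_{\lambda/\mu}$ with $\mu\subseteq\lambda\subseteq m^k$. All legs in these diagrams have length at most $k-1$. By (a), the numerator and the denominator of each $b_\nu(c)$ in \eqref{psi} are therefore nonzero at $(q_0,t_0)$. Thus $P_{m^k}$ is regular. Since each $\mon_\mu$ is a polynomial over $\Q$ in $p_1,\dots,p_{|\mu|}$, we have
\[
P_{m^k}\in\OO[p_1,\dots,p_{mk}].
\]

Now set $w=yt^n$ in Proposition \ref{factor}. For $1\leq r\leq mk$, (b) shows that
\[
p_r(\Y)=\frac{(q^{m-1}t^{n+1})^r-t^{nr}}{1-t^r}\,y^r
\]
lies in $\OO[y]$. Its value at $(q_0,t_0)$ is
\[
\frac{1-t_0^{nr}}{1-t_0^r}\,y^r=p_r(yt_0^{n-1},\dots,yt_0,y).
\]
Evaluating \eqref{genericformula} at $(q_0,t_0)$ therefore gives the stated formula.
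\end{proof}

\begin{remark}\rm
The specializations in \cite{DL} have the form $q_0=z^a$, $t_0=\omega z^b$, where $z$ is a parameter, $\omega$ is a root of unity and $(a,b)\neq(0,0)$. They are covered by taking $K=\C(z)$, whether or not $m-1$ and $N-k+1$ are coprime. The resulting identity can be evaluated at any nonzero value of $z$ at which its coefficients are finite.
\end{remark}

\begin{example}\rm
We revisit an example of \cite{DL} to see where primitivity enters. Take $m=3$, $k=1$ and $N=2$, so that the relation is $q^2t^2=1$. We have
\[
P_3=\mon_3+\frac{(1+q+q^2)(1-t)}{1-q^2t}\,\mon_{21}
+\frac{(1+q)(1+q+q^2)(1-t)^2}{(1-qt)(1-q^2t)}\,\mon_{111}.
\]
On the component $qt=-1$ all coefficients are regular, and
\[
P_3(x,y)=(x+q^{-1}y)(x+y)(x+qy),
\]
as the theorem predicts. On the excluded component $qt=1$ the coefficient of $\mon_{111}$ has a pole. This term is absent in two variables, but it contributes to $P_3(x+\Y)$. Accordingly \eqref{cluster} fails there: the coefficient of $y^3$ is $1$ on the left and $-1$ on the right.
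\end{example}

\subsection{The Jack limit}
Let $P_\lambda^{(\alpha)}$ denote the monic Jack polynomial.

\begin{corollary}
Let $m\geq2$, $k\geq1$ and $N\geq2k$, with $\gcd(m-1,N-k+1)=1$. For $\alpha=-\frac{N-k+1}{m-1}$,
\[
P^{(\alpha)}_{m^k}(x_1,\dots,x_k,\underbrace{y,\dots,y}_{N-k})=\prod_{i=1}^k(x_i-y)^m.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $q_0=z^{-(N-k+1)}$ and $t_0=z^{m-1}$, and let $z\to1$. Here $q_0^et_0^f=z^{(m-1)(\alpha e+f)}$, and by (a) the exponent is nonzero when $0\leq f\leq k$ and $(e,f)\neq(0,0)$. So for $\nu\subseteq m^k$, each $b_\nu(c)$ has the finite nonzero limit
\[
\frac{\alpha a_\nu(c)+l_\nu(c)+1}{\alpha(a_\nu(c)+1)+l_\nu(c)}.
\]
With these values, \eqref{branch} and \eqref{psi} are the branching rule for Jack polynomials \cite[VI, Section 10]{Mac}. Hence $P_{m^k}$ tends to $P^{(\alpha)}_{m^k}$, and the formula follows.
\end{proof}

\section{Conclusion and perspectives}

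For fixed $m$ and $k$, the formulas \eqref{cluster} for all $N\geq2k$ are specializations of the single identity \eqref{genericformula}, in which $N$ does not appear. Conversely, they determine that identity, because a nonzero rational function of $q$ and $t$ cannot vanish on infinitely many curves. What we have gained is thus a direct proof of an equivalent statement. The inequality $N\geq2k$ and the primitivity condition serve only to avoid poles when the parameters are specialized.

The proof of Proposition \ref{factor} also shows that the right-hand side of \eqref{genericformula} divides $P_\lambda(x_1+\dots+x_k+\Y)$ whenever $\lambda_k\geq m$. It would be interesting to describe the quotient, and to see whether the quasistaircase factorizations of \cite{CDL} can be reached in this way. We have not treated the companion results of \cite{DL} on shifted and nonsymmetric polynomials.

\end{document}
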